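# Exact results on the resonant polaron coupling in doped GaAs quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclotron resonance of a two-dimensional electron gas coupled to polar phonons is analysed in the high field limit, with no approximation on the Coulomb interaction. It is found that screening cannot remove the total polaron coupling, nor bring its centre of gravity below the longitudinal optical (LO) frequency. For filling factors $\nu<1$, the Pauli principle keeps an LO phonon state from mixing with any magnetoplasmon other than the cyclotron mode. For one hole in a filled level this state lies exactly at the undressed LO frequency and carries at least $2/\pi$ of the coupling, for any shape of the well. No such mode exists next to $\nu=2$. There the mixed modes reach the cyclotron energy at a threshold which lies below the transverse optical (TO) frequency by less than a quarter of the LO–TO splitting.

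---

In a polar semiconductor the cyclotron resonance (CR) of a single electron anticrosses with the LO phonon when the cyclotron frequency $\omega_c$ reaches $\omega_{LO}$ [1]. Doping changes this resonant magneto-polaron coupling in several ways. The occupation of the Landau levels (LL) blocks part of the transitions [2–4], the electrons screen the interaction [3], and the phonons mix with the magnetoplasmons [5, 6]. The most complete treatment, due to Klimin and Devreese [7, 8], combines these effects and finds that the anticrossing moves towards $\omega_{TO}$ at high density. It rests on the random phase approximation (RPA). At high field, however, exchange and correlation energies are as large as the direct term kept by the RPA, and no small parameter controls that approximation.

On the experimental side, Poulter *et al.* [9] found no anomaly at $\omega_{LO}$ in a GaAs quantum well (QW) with $\nu\approx2.4$, but found one close to $\omega_{TO}$. They argued that only mixed modes can couple to the electrons of a doped system, and noted that the lower mode of a three-dimensional dielectric function crosses $\omega_c$ exactly at $\omega_{TO}$. The origin of such anomalies has been debated [10–12]. Later measurements [13] showed an LO resonance for $\nu\approx0.35$ and $0.5$, but not for $\nu\approx1.1$. In this letter we treat the Coulomb interaction exactly in the high field limit. We first bound the total coupling at arbitrary filling. We then show that an undressed LO resonance survives just below $\nu=1$, in contrast with both the dielectric argument and the RPA, and that it is absent just above $\nu=1$ and on both sides of $\nu=2$. Finally we determine what replaces the crossing point at $\omega_{TO}$.

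The system consists of $N$ electrons in the lowest subband $\zeta(z)$ of a parabolic band, without disorder. We set $\hbar=1$ and take the magnetic length $\ell$ as the unit of length. The area is $S=2\pi N_\phi$, with $\nu=N/N_\phi$, and terms which are negligible for large $N_\phi$ are dropped. The Coulomb interaction is $v(q)=2\pi E_C F(q)/q$, where $E_C=e^2/\varepsilon_\infty\ell$ and

$$F(q)=\iint dz\,dz'\,|\zeta(z)|^2|\zeta(z')|^2e^{-q|z-z'|}.$$

The form factor $F$ decreases from $F(0)=1$. The product $h(q)=qF(q)$ increases, since $h=\pi^{-1}\int dk\,|p(k)|^2q^2/(q^2+k^2)$, where $p$ is the Fourier transform of $|\zeta|^2$. No other property of the well is needed. A well of zero width has $F=1$.

For each in-plane wave vector, one combination $b_{\mathbf q}$ of bulk LO phonons couples to the density $\rho_{\mathbf q}$. The Fröhlich interaction is

$$\sum_{\mathbf q\ne0}[\delta\,v(q)/S]^{1/2}\rho_{\mathbf q}\,(b_{\mathbf q}+b^\dagger_{-\mathbf q}),\qquad \delta=\frac{\omega_{LO}^2-\omega_{TO}^2}{2\omega_{LO}}.$$

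By the high field limit we mean that $\omega_c$ and $\omega_{LO}$ are large compared with $E_C$, $\delta$ and $|\omega_c-\omega_{LO}|$. The ratios of these three energies are arbitrary. Then $\delta=\omega_{LO}-\omega_{TO}$, and only the terms which conserve the total number of cyclotron quanta and phonons remain.

The ground state $|0\rangle$ contains no phonon. Its top level has orbital index $n$ and holds $N'=fN_\phi$ electrons, with $0<f<1$. We take this level to be spin polarized and assume nothing else about its correlations. Light adds one quantum, which is either a cyclotron quantum or a phonon. On these two sets of states the Hamiltonian is

$$H=\begin{pmatrix}\omega_c+K&\sqrt\delta\,A^\dagger\\ \sqrt\delta\,A&\omega_{LO}+K_0\end{pmatrix},\qquad A=\sum_{\mathbf q\ne0}\Big[\frac{v(q)}{S}\Big]^{1/2}b_{\mathbf q}^\dagger\,\rho^-_{-\mathbf q}. \tag{1}$$

Here $\rho^-$ is the part of the density which lowers the LL index by one. $K$ and $K_0$ are the full Coulomb operators with and without the extra cyclotron quantum, measured from the ground state energy, so that $K_0\ge0$. All exact statements below refer to Eq. 1.

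The state created by the light is $|c\rangle=N^{-1/2}\sum_ja_j^\dagger|0\rangle$, where $a_j^\dagger$ raises the LL index of electron $j$. Kohn's theorem [14] gives $K|c\rangle=0$. The cyclotron active conductivity is therefore proportional to $[\omega-\omega_c-\Sigma(\omega)]^{-1}$, with

$$\Sigma(\omega)=\delta\,\langle c|A^\dagger(\omega-H_\perp)^{-1}A|c\rangle=\int\frac{d\mu(\omega')}{\omega-\omega'}, \tag{2}$$

where $H_\perp$ is the projection of $H$ on the states orthogonal to $|c\rangle$. The positive measure $\mu$ tells at which energies the CR is coupled. A pole of $\Sigma$ is a zero of the conductivity, which the CR line cannot cross. The total weight $\Delta^2=\delta\|A|c\rangle\|^2$ is the variance of the absorption line.

Let us first evaluate this weight. Up to a phase, $[\rho^-_{-\mathbf q},\sum_ja_j^\dagger]$ equals $q/\sqrt2$ times the part of $\rho_{-\mathbf q}$ which conserves the LL index. On $|0\rangle$ this part acts as $u_n(q)\bar\rho_{-\mathbf q}$. Here $u_n=L_n(q^2/2)e^{-q^2/4}$, with $L_n$ a Laguerre polynomial, and $\bar\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf R_j}$ is summed over the guiding centres of the top level [15]. With $s(\mathbf q)=\langle0|\bar\rho_{\mathbf q}\bar\rho_{-\mathbf q}|0\rangle/N'$ we obtain

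$$\Delta^2=\frac{\delta E_C\,f}{2\nu N_\phi}\sum_{\mathbf q\ne0}h\,u_n^2\,s . \tag{3}$$

A related use of the structure factor, at zero field and to first order in the Fröhlich constant, was made in Ref. 16.

Two facts constrain $s$. The first is the Pauli principle. For $j\neq k$, the operator $S^{-1}\sum_{\mathbf q}u_n^2e^{i\mathbf q\cdot(\mathbf R_j-\mathbf R_k)}$ is the projection of a contact interaction, and it annihilates antisymmetric functions [17]. Only the terms $j=k$ then survive in $\sum_{\mathbf q}u_n^2\bar\rho_{\mathbf q}\bar\rho_{-\mathbf q}$, and they give $N'N_\phi$. Subtracting the $\mathbf q=0$ term $N'^2$ leaves

$$\sum_{\mathbf q\ne0}u_n^2\,s=N_\phi(1-f).$$

Thus $u_n^2s/N_\phi(1-f)$ is a probability distribution, and we denote its averages by $\langle\cdot\rangle$. For uncorrelated electrons $s=1-f$. The distribution is then $u_n^2\,q\,dq$, and we write $\langle\cdot\rangle_0$. Eq. 3 becomes

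$$\Delta^2=W\langle h\rangle,\qquad W=\frac{\delta E_C\,f(1-f)}{2\nu}. \tag{4}$$

Its uncorrelated value $\Delta_0^2=W\langle h\rangle_0$ contains the known occupation factor [2, 3].

The second fact is the variational principle. The Coulomb energy equals $\frac12N'(1-f)E_C\langle F/q\rangle$ plus a constant. It cannot exceed its mean over all states of the level, for which $s=1-f$. Hence

$$\langle F/q\rangle\le\langle F/q\rangle_0\le\langle1/q\rangle_0 .$$

For zero width $1/h=F/q$. In general, separating $q\le1$ from $q\ge1$ gives $1/h\le(F/q)/F(1)^2+1/F(1)$. The Cauchy–Schwarz inequality then yields

$$\Delta^2\ge\frac{W}{\langle1/h\rangle}\ge\frac W\Lambda , \tag{5}$$

where $\Lambda=\langle1/q\rangle_0$ for zero width, and $\Lambda=\langle1/q\rangle_0/F(1)^2+1/F(1)$ for any well.

For $n=0$ one has $\langle q\rangle_0=\langle1/q\rangle_0=\sqrt{\pi/2}$. For $n=1$ these values are multiplied by $7/4$ and $3/4$ respectively. A well of zero width therefore obeys

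$$\Delta^2\ge\frac2\pi\,\Delta_0^2\quad(\nu<2),\qquad \Delta^2\ge\frac{32}{21\pi}\,\Delta_0^2\quad(2<\nu<4),$$

however strong the Coulomb interaction. For the sample of Ref. 9 we have $\delta=2.7$ meV, $E_C\approx25$ meV, $f\approx0.37$ and, for hard walls, $F(1)\approx0.71$. Eq. 5 then puts $\Delta$ above about 1 meV.

Since $A|c\rangle$ is a one-phonon state, the first moment of $\mu$ follows directly from Eq. 1:

$$\int(\omega-\omega_{LO})\,d\mu(\omega)=\delta\,\langle c|A^\dagger K_0A|c\rangle\ge0 . \tag{6}$$

Screening thus redistributes the coupling but does not remove it. A mode near $\omega_{TO}$ can never carry the whole coupling, because its weight must be balanced by weight above $\omega_{LO}$.

We now show that for $\nu<1$ a large part of the weight escapes the mixing with magnetoplasmons. After a phase is absorbed in $b_{\mathbf q}$, phonon absorption from the lowest LL reads

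$$A^\dagger=\sum_{\mathbf q\ne0}\Big[\frac{d(q)}{N_\phi}\Big]^{1/2}Q_{\mathbf q}b_{\mathbf q},\qquad Q_{\mathbf q}=\sum_ja_j^\dagger e^{i\mathbf q\cdot\mathbf R_j},$$

with $d(q)=\frac12E_C\,h(q)\,e^{-q^2/2}$. Consider the one-phonon state

$$|g\rangle=(NN_\phi)^{-1/2}\sum_{\mathbf q\ne0}\frac{e^{-q^2/2}}{\sqrt{d(q)}}\;b_{\mathbf q}^\dagger\,\bar\rho_{-\mathbf q}|0\rangle . \tag{7}$$

By Eq. 4 and the definition of the average, its norm is $\langle g|g\rangle=2(1-\nu)\langle1/h\rangle/E_C$. Its amplitude is chosen so that $d$ cancels when the phonon is absorbed:

$$A^\dagger|g\rangle=\frac1{N_\phi\sqrt N}\sum_{j,k}a_j^\dagger\sum_{\mathbf q\ne0}e^{-q^2/2}\,e^{i\mathbf q\cdot(\mathbf R_j-\mathbf R_k)}|0\rangle .$$

Add and subtract the $\mathbf q=0$ term. In the complete sum, each term with $j\ne k$ is again a contact interaction and gives zero. The terms $j=k$ give $|c\rangle$, and the subtracted term is $\nu|c\rangle$. Therefore

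$$A^\dagger|g\rangle=(1-\nu)|c\rangle,\qquad H_\perp|g\rangle=(\omega_{LO}+K_0)|g\rangle . \tag{8}$$

This phonon state can be converted into the CR mode and into no other magnetoplasmon. The result holds for every $\nu<1$ and any correlations. In the RPA, by contrast, each phonon $\mathbf q$ mixes with the magnetoplasmon of the same wave vector. The exchange terms cancel this mixing exactly for the superposition of Eq. 7.

The squared matrix element between $|c\rangle$ and the normalized state $|\hat g\rangle$ is

$$\Delta_{LO}^2=\frac{\delta(1-\nu)^2}{\langle g|g\rangle}=\frac W{\langle1/h\rangle}. \tag{9}$$

This is the middle term of Eq. 5. The lower bounds found above therefore hold for the protected state alone.

The only remaining source of width is the motion within the lowest LL. It is measured by $\sigma=\|K_0|\hat g\rangle\|$, which depends neither on $\delta$ nor on $\omega_c-\omega_{LO}$. Let $\Pi$ be the spectral projector of $H_\perp$ on the interval $|\omega-\omega_{LO}|\le\eta$. Eq. 8 gives $\|(1-\Pi)|\hat g\rangle\|\le\sigma/\eta$. Taking the scalar product of $|\hat g\rangle$ with $\Pi\sqrt\delta A|c\rangle$, we find at any $\nu<1$

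$$\mu\big(|\omega-\omega_{LO}|\le\eta\big)^{1/2}\ge\Delta_{LO}-\Delta\,\sigma/\eta . \tag{10}$$

For one hole in an otherwise filled level, all the electronic states are degenerate and $K_0=0$. Then $|g\rangle$ is an exact eigenstate of $H_\perp$, and *$\Sigma$ has a pole exactly at $\omega_{LO}$*, with a residue of at least $\Delta_{LO}^2$.

In this case $s$ is constant, so $\langle\cdot\rangle=\langle\cdot\rangle_0$. The product $\langle h\rangle_0\langle1/h\rangle_0$ is the average of $(y+1/y)/2$ over two independent wave vectors, where $y=h(q)/h(q')$. For $q>q'$, the monotonicity of $h$ and $F$ gives $1\le y\le q/q'$. The product is thus at most $\langle q\rangle_0\langle1/q\rangle_0=\pi/2$, and

$$\frac{\Delta_{LO}^2}{\Delta^2}=\frac1{\langle h\rangle_0\langle1/h\rangle_0}\ge\frac2\pi \tag{11}$$

for every well and every value of $E_C/\delta$. More than 63% of the coupling stays at the undressed frequency, although the level is full.

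To first order in their concentration, distant holes contribute additively to $\Sigma$. With this usual low density expansion, the pole gives an anticrossing at $\omega_{LO}$. The corresponding splitting $2\Delta_{LO}$ is about $10\sqrt{1-\nu}$ meV for GaAs at zero width.

The protection is lost above $\nu=1$. For $1<\nu<3$ one of the two spin species exactly fills the level $n=0$, and its absorption is not blocked. Applying $A^\dagger$ to a one-phonon state $|\chi\rangle=\sum_{\mathbf q}b_{\mathbf q}^\dagger|\chi_{\mathbf q}\rangle$ creates electron-hole pairs of that species with amplitudes $\sqrt{d(q)}\,|\chi_{\mathbf q}\rangle$. These components are orthogonal to each other and to $|c\rangle$. Hence

$$\big\|(1-|c\rangle\langle c|)A^\dagger|\chi\rangle\big\|^2\ge\sum_{\mathbf q\ne0}d(q)\,\|\chi_{\mathbf q}\|^2 , \tag{12}$$

and every phonon state mixes with magnetoplasmons.

One must still exclude a mixed state falling at $\omega_{LO}$. We do so for one electron added to $\nu=2$, which is the side of $\nu=2$ studied in Ref. 9. In the infinite plane $\sqrt N A|c\rangle$ has a finite norm. The coupling of $|c\rangle$ to the other states is of order $N^{-1/2}$, so $H_\perp$ may be replaced by $H$ in $N\Sigma$. A pole at $\omega_{LO}$ then requires a normalizable eigenvector $(\phi,\chi)$ of $H$ at this energy, with total spin $1/2$. Since $K_0=0$, the second row of Eq. 1 gives $A\phi=0$.

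The electronic part $\phi$ has two components. In $\phi_2$ the extra electron is lifted to $n=2$. In $\phi_3$ there are two electrons in $n=1$ and a hole in $n=0$. After division by the matrix element of the $1\to0$ transition, the amplitude for emitting a phonon $\mathbf q$ is the sum of two terms. One is the projection of $\phi_3$ on a singlet electron-hole pair of wave vector $\mathbf q$, and is square integrable in $\mathbf q$. The other comes from the $2\to1$ transition, and its norm is proportional to $|2-q^2/2|\,\|\phi_2\|$. The sum can vanish for all $\mathbf q$ only if both terms vanish.

Thus $\phi_2=0$, and $\phi_3$ has no component in which the hole forms a singlet with the first electron. By antisymmetry the same holds for the second electron. These two singlet couplings span the spin states of total spin $1/2$, so $\phi_3=0$. The first row of Eq. 1 now gives $A^\dagger\chi=0$, and Eq. 12 gives $\chi=0$. *There is no pole at $\omega_{LO}$.*

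The same proof applies to one hole at $\nu=2$, with $\phi_2$ absent and the roles of electrons and holes exchanged. It also applies to one reversed spin electron added to $\nu=1$. There the second amplitude has a constant norm, and the first determines $\phi_3$ directly. The LO resonance thus behaves in opposite ways on the two sides of $\nu=1$. This agrees with the trend of Ref. 13, although those data do not sample $\nu$ finely enough to test it.

It remains to locate the modes which replace the LO phonon next to $\nu=2$. Far from the added carrier, the excitations are those of the filled levels. The singlet pair of wave vector $\mathbf q$ is an eigenstate of $K$. Its eigenvalue, obtained by Kallin and Halperin [18], is $D(q)+X(q)$, with a direct part $D=2d$ and an exchange part

$$X(q)=E_C\int_0^\infty dk\,F(k)\Big(1-\frac{k^2}2\Big)e^{-k^2/2}\,[1-J_0(kq)] . \tag{13}$$

This pair couples only to the phonon $\mathbf q$, with matrix element $\sqrt{\delta D}$. The triplet pairs do not mix with the phonons. The exact mixed modes therefore obey

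$$\omega=\omega_c+X(q)+D(q)\,\frac{\omega-\omega_{TO}}{\omega-\omega_{LO}} . \tag{14}$$

The added carrier can take up the recoil at no cost in energy, because its level is degenerate. The CR can therefore be converted into a mixed mode when Eq. 14 has the solution $\omega=\omega_c$, that is when

$$\omega_c=\omega_{LO}-\frac\delta{1-r(q)},\qquad r=-\frac XD . \tag{15}$$

Without exchange this gives $\omega_c=\omega_{TO}$ for all $q$, which is the crossing point of Ref. 9. Exchange spreads this point over an interval, whose ends we now bound.

At small $q$, Eq. 13 gives

$$X\simeq\tfrac14E_C\,q^2\int_0^\infty k\,dk\,h(k)\,(1-k^2/2)\,e^{-k^2/2}.$$

The integral vanishes for constant $h$, so $h(k)$ can be replaced by $h(k)-h(\sqrt2)$. The integrand is then negative. Hence $r>0$ at small $q$.

For an upper bound, note that $(1-k^2/2)[F(k)-F(\sqrt2)]\ge0$ and $1-J_0\ge0$. This gives $X\ge F(\sqrt2)X_0$, where $X_0$ is Eq. 13 at zero width. Put $x=q^2/2$ and $\alpha_j=(2j-1)!!/(2j)!!$, with $\alpha_0=1$. The Bessel integrals are confluent hypergeometric functions, whose series give

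$$X_0=-E_C\sqrt{\frac\pi8}\;e^{-x}\sum_{j\ge1}(\alpha_j+\alpha_{j-1}-1)\frac{x^j}{j!}.$$

The brackets equal $1/2$, $-1/8$, $-5/16$, and are negative from then on. We also have $D=E_C\sqrt{2x}\,F(q)e^{-x}$ and, by monotonicity, $F(\sqrt2)/F(q)\le\max(1,\sqrt x)$. Wherever $r$ is positive it therefore satisfies

$$r\le\frac{\sqrt\pi}8\max(\sqrt x,x)\Big(1-\frac x8-\frac{5x^2}{48}\Big)<\frac15 ,$$

since the middle expression has its maximum, $0.193$, at $x\approx1.43$. At large $q$, $X$ stays above a positive constant while $D\to0$, so $r\to-\infty$.

Eq. 15 thus has a solution precisely for $\omega^*\le\omega_c<\omega_{LO}$, where $\omega^*=\omega_{LO}-\delta/(1-r_{\max})$ and

$$\omega_{TO}-\tfrac14(\omega_{LO}-\omega_{TO})<\omega^*<\omega_{TO}. \tag{16}$$

This holds for every well, and $\omega^*$ does not depend on the strength $E_C$. The maximum of $r$ is reached on a ring of finite $q$, so the density of final states is singular at the threshold. With the phonon energies of Ref. 9, Eq. 16 gives $32.9<\omega^*<33.6$ meV. At zero width the full series gives $r_{\max}\approx0.16$ and $\omega^*\approx33.1$ meV. An interaction setting in close to $\omega_{TO}$, with no LO pole, is what was reported in Ref. 9.

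Some limits of this comparison should be stated. We have located the threshold next to $\nu=2$, but have not computed the size of the anomaly or the line shape at $\nu\approx2.4$. Purely optical effects [10] may also contribute to the measured spectra. In GaAs, $E_CF/\omega_c$ is not very small, so LL mixing will modify the numbers, as will interface phonons, nonparabolicity and disorder. The most direct test would be to sweep the density through $\nu=1$ at $\omega_c\approx\omega_{LO}$, in a spin polarized sample lifted off its substrate.

In conclusion, we have obtained exact results for the resonant polaron coupling of an interacting electron gas in the high field limit. The total coupling has a lower bound which no correlation can violate, and it is centred at or above $\omega_{LO}$. Whether an undressed LO mode couples to the CR is decided by the Pauli principle. Just below $\nu=1$ it does, with at least $2/\pi$ of the weight. Next to $\nu=2$ it does not, and conversion into mixed modes begins within a quarter of the LO–TO splitting below $\omega_{TO}$.

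---

[1] S. Das Sarma and A. Madhukar, Phys. Rev. B **22**, 2823 (1980).

[2] D. M. Larsen, Phys. Rev. B **30**, 4595 (1984).

[3] Wu Xiaoguang, F. M. Peeters and J. T. Devreese, Phys. Rev. B **36**, 9760 (1987).

[4] X. G. Wu *et al.*, Phys. Rev. Lett. **84**, 4934 (2000).

[5] L. Wendler and R. Pechstedt, J. Phys.: Condens. Matter **2**, 8881 (1990).

[6] V. V. Afonin, V. L. Gurevich and R. Laiho, Phys. Rev. B **62**, 15913 (2000).

[7] S. N. Klimin and J. T. Devreese, Phys. Rev. B **68**, 245303 (2003).

[8] S. N. Klimin, V. M. Fomin and J. T. Devreese, Phys. Rev. B **77**, 205311 (2008).

[9] A. J. L. Poulter *et al.*, Phys. Rev. Lett. **86**, 336 (2001); arXiv:cond-mat/0012008.

[10] M. Ziesmann, D. Heitmann and L. L. Chang, Phys. Rev. B **35**, 4541 (1987).

[11] B. Zhang, M. F. Manger and E. Batke, Phys. Rev. Lett. **89**, 039703 (2002).

[12] C. Faugeras *et al.*, Phys. Rev. Lett. **92**, 107403 (2004).

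[13] C. Faugeras *et al.*, Phys. Rev. B **80**, 073303 (2009); arXiv:0909.1212.

[14] W. Kohn, Phys. Rev. **123**, 1242 (1961).

[15] S. M. Girvin, A. H. MacDonald and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[16] J. Tempere and J. T. Devreese, Phys. Rev. B **64**, 104504 (2001).

[17] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); S. A. Trugman and S. Kivelson, Phys. Rev. B **31**, 5280 (1985).

[18] C. Kallin and B. I. Halperin, Phys. Rev. B **30**, 5655 (1984).
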